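\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\KWP}{\mathsf{KWP}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\PP}{\mathbb P}
\newcommand{\power}{\mathcal P}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\tcl}{tcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}

\title{Generic extensions with and without Bristol models}
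\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Bristol model is a model of $\ZF$ which lies between a ground model $V$ and a set-generic extension $V[G]$, and is not of the form $V(x)$. Such models are known to exist when $G$ adds a Cohen real. We give a short construction of a Bristol model from a sequence of pairs, and deduce that every random, Mathias or Prikry extension has one. The random case answers a question of Karagila. In the other direction, we determine all the intermediate models of $\ZF$ in the diagonal Prikry extension: they correspond to the ideals of $\power(\omega)/\fin$, most of them fail the Axiom of Choice, and none is a Bristol model. Finally, we show that for any forcing smaller than a measurable cardinal $\kappa$, either there is a Bristol model, or every intermediate model is generated by a set of rank less than $\kappa$.
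\end{abstract}
\maketitle

\section{Introduction}
The models of $\ZFC$ between a ground model $V$ and a generic extension $V[G]$ are given by the complete subalgebras of the forcing. In particular, there are only set-many of them, and each is generated over $V$ by a set. Grigorieff \cite{Grigorieff} developed the corresponding theory for intermediate models of $\ZF$ of the form $V(x)$, and asked whether there can be any others.

The first example was the Bristol model, conceived at a workshop in 2011 and constructed in detail by Karagila \cite{Karagila:Bristol,Karagila:Approaching}. It lies between $L$ and $L[c]$, where $c$ is a Cohen real. Hayut and Shani \cite{HayutShani} showed that $L$ can be replaced by any model of $\ZF$. We will call every intermediate model which is not of the form $V(x)$ a \emph{Bristol model}. Karagila and Schilhan \cite{KS} characterised these models: when $V\models\ZFC$, they are exactly the intermediate models in which all Kinna--Wagner Principles fail.

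This tells us which models are Bristol models, but not which extensions have one. The constructions in \cite{Karagila:Bristol,HayutShani} place a class-length iteration of Cohen-like forcings inside a Cohen extension, and Karagila asked in \cite{Karagila:Bristol} whether one can start from a random real instead. At the other extreme, a Sacks extension has no proper intermediate models at all. One might guess that Bristol models are peculiar to Cohen forcing, or that they are unavoidable once the Axiom of Choice fails in some intermediate model. We show that both guesses are wrong.

Theorem~\ref{thm:pairs} produces a Bristol model from any sufficiently symmetric sequence of pairs, such as the one in Cohen's second model, together with an arbitrary choice function for it. The construction uses no iterated forcing and no assumption on the ground model. In Theorem~\ref{thm:examples} we find such sequences in random, Mathias and Prikry extensions, and in extensions by $\Add(\lambda,1)$. As in \cite{Karagila:Bristol,HayutShani}, whose ancestor is the work of Monro \cite{Monro}, we move up one level by taking classes of objects modulo small changes. The new point is that the whole construction can be organised along a fixed system of convergent sequences in $\Ord\times\omega$, which takes care of the limit stages.

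Gitik, Kanovei and Koepke \cite{GKK} showed that the intermediate models of $\ZFC$ in a Prikry extension are generated by subsequences of the Prikry sequence, and Benhamou and Gitik \cite{BG:Sets,BG:II} extended this to Magidor forcing. By Theorem~\ref{thm:examples}, the intermediate models of $\ZF$ in a Prikry extension form a proper class. The picture changes if each point of the sequence is taken from a different measurable cardinal. Theorem~\ref{thm:classification} shows that the intermediate models of $\ZF$ then form a lattice isomorphic to the lattice of ideals of $\power(\omega)/\fin$. As far as we know, this is the first complete classification for an extension which has choiceless intermediate models. It also shows that the Axiom of Choice can be restored by a minimal extension.

The last section deals with arbitrary forcings. Theorem~\ref{thm:dichotomy} shows that below a measurable cardinal $\kappa$ there is a gap: either there are at most $\kappa$ intermediate models, each of the form $V(x)$, or there is a Bristol model. We do not know whether the measurable cardinals can be removed from the last two theorems, and we do not have a combinatorial characterisation of the forcings which add a Bristol model.

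\section{Preliminaries}
By a \emph{model} we mean a transitive model of $\ZF$ containing all the ordinals. We write $M_\alpha$ for the $\alpha$th level of the von Neumann hierarchy of $M$, and $M(x)=\bigcup\{L(a,x)\mid a\in M\}$ for the smallest model which extends $M$ and contains $x$. Generic filters over proper classes can be understood in any of the usual ways, and Jech \cite{Jech} is our reference for forcing. For functions $s$ and $t$ with the same domain, $s=^*t$ means that they differ in finitely many places.

\subsection{Models generated by a set}
We fix a class function $F$ as follows. If $m=\tup{\xi,\varphi,a}$ and there is exactly one $z$ such that $L_\xi(a,u)\models\varphi(z,a,u)$, then $F(m,u)=z$. Otherwise, $F(m,u)=\varnothing$. This definition is absolute between models. We say that $z$ is \emph{determined by $u$ over $M$} if $z=F(m,u)$ for some $m\in M$. The following standard facts come from reflection in the models $L(a,u)$, and we will use them freely.
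\begin{enumerate}
\item Every element of $M(x)$ is determined over $M$ by $\tup{x,\vec b}$, for some finite sequence $\vec b$ from $\tcl(\{x\})$.
\item If $z$ is determined by $u$ over $M$, and $u$ is obtained from $u'$ and elements of $M$ by an absolute operation, then $z$ is determined by $u'$ over $M$.
\end{enumerate}

\subsection{Bristol models}
The principle $\KWP_\alpha$ says that every set injects into the $\alpha$th iterated power set of some ordinal. The principle $\KWP^*_\alpha$ is its surjective version, which implies $\KWP_{\alpha+1}$, and $\KWP$ is the statement $\exists\alpha\,\KWP_\alpha$. We need the next theorem only to restate our results in these terms.

\begin{theorem}[Karagila--Schilhan \cite{KS}]\label{thm:KS}
Suppose that $V\models\ZFC$ and $V\subseteq N\subseteq V[G]$. Then $N$ is of the form $V(x)$ if and only if $N\models\KWP$. If $x\in\power^{\alpha+1}(\Ord)$, then $V(x)\models\KWP^*_\alpha$.\qed
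\end{theorem}

All our Bristol models will be unions of chains.

\begin{lemma}\label{lem:chain}
Let $\tup{x_\alpha\mid\alpha\in\Ord}$ be definable in a generic extension $W$ of $M$, using $M$ as a predicate, and suppose that $M(x_\alpha)\subsetneq M(x_\beta)$ whenever $\alpha<\beta$. Then $N=\bigcup_\alpha M(x_\alpha)$ is a model of $\ZF$ which is not of the form $M(x)$.
\end{lemma}
\begin{proof}
The class $N$ is transitive and closed under the G\"odel operations. Given $\gamma$, by Replacement there is $\alpha$ such that $N\cap W_\gamma=M(x_\alpha)\cap W_\gamma$, and this set belongs to $M(x_\alpha)$. So $N$ is almost universal, and $N\models\ZF$ by \cite[Theorem~13.9]{Jech}. If $x\in N$, then $M(x)\subseteq M(x_\alpha)\neq N$ for some $\alpha$.
\end{proof}

\section{Bristol models from a sequence of pairs}
\subsection{Free sequences and lines}
Let $\vec P=\tup{P_n\mid n<\omega}\in M$ be a sequence of two-element sets. Let $T=\bigcup_{\ell<\omega}\prod_{n<\ell}P_n$, regarded as a forcing ordered by extension.

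\begin{definition}
The sequence $\vec P$ is \textbf{free} in $M$ if for every $D\subseteq T$ in $M$ there is $k<\omega$ such that, whenever $s,t\in T$ have the same length and $s\res k=t\res k$, we have $s\in D$ if and only if $t\in D$.
\end{definition}

\begin{lemma}\label{lem:generic}
If $\vec P$ is free in $M$, then every $f\in\prod_nP_n$, in any outer model of $M$, is $M$-generic for $T$.
\end{lemma}
\begin{proof}
Let $D\in M$ be dense, and let $k$ be as in the definition. There is $s\in D$ extending $f\res k$, and then $f\res|s|\in D$.
\end{proof}

Fix a recursive partition of $\omega$ into infinite sets $S_n$, for $n<\omega$. We call $\alpha$ the \emph{level} of the point $(\alpha,n)\in\Ord\times\omega$. To each point $x$ we attach a compact space $\Lambda_x\subseteq\Ord\times\omega$, the \emph{line} of $x$.
\begin{enumerate}
\item If $x=(0,n)$, then $\Lambda_x=\{x\}$.
\item If $x=(\alpha+1,n)$, then $\Lambda_x=(\{\alpha\}\times S_n)\cup\{x\}$, topologised as a sequence converging to $x$. These lines are \emph{horizontal}.
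\item If $x=(\lambda,n)$ for a limit ordinal $\lambda$, then $\Lambda_x=(\lambda+1)\times\{n\}$, with the order topology. These lines are \emph{vertical}.
\end{enumerate}
A continuous function $h\colon\Lambda_x\to2$ is coded by a finite set of ordinals, so all models have the same such functions. A function $g\colon\alpha\times\omega\to2$ is called \emph{continuous} if $g\res\Lambda_x$ is continuous for every $x\in\alpha\times\omega$.

Note that every point of $\Lambda_x$ other than $x$ has a lower level than $x$. Also, two distinct lines have a finite intersection, unless both are vertical and one is an initial segment of the other.

\begin{lemma}\label{lem:extension}
Let $\alpha$ be a countable ordinal, and let $K\subseteq(\alpha+1)\times\omega$ be a finite union of lines. Suppose that $e\colon\omega\to2$ satisfies $e(n)=0$ whenever $(\alpha,n)\in K$. Then there is a continuous $g\colon(\alpha+1)\times\omega\to2$ which vanishes on $K$ and satisfies $g(\alpha,n)=e(n)$ for all $n$.
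\end{lemma}
\begin{proof}
Enumerate $(\alpha+1)\times\omega$ as $\tup{x_j\mid j<\omega}$ without repetitions, so that $K=\bigcup_{j<r}\Lambda_{x_j}$. Let $g$ be $0$ on $K$. By recursion on $j\geq r$, we extend $g$ to $\Lambda_{x_j}$ so that it is continuous there.

If $\Lambda_{x_j}$ is contained in an earlier line, there is nothing to do. Otherwise, the part of $\Lambda_{x_j}$ on which $g$ is already defined is the union of a finite set and at most one earlier vertical line, which is then a proper initial segment of $\Lambda_{x_j}$. If $x_j=(\alpha,n)$, then $x_j$ lies on no other line, and we let $g(x_j)=e(n)$. If $x_j$ has a lower level and no value yet, we let $g(x_j)=0$.

If $\Lambda_{x_j}$ is horizontal, give all its remaining points the value $g(x_j)$. If it is vertical, give each remaining point the value of the least point above it in $\Lambda_{x_j}$ which already has a value. In the latter case, the line is split into finitely many clopen intervals, and $g$ is continuous on each of them. So in both cases $g\res\Lambda_{x_j}$ is continuous.
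\end{proof}

\subsection{The construction}
Given $f\in\prod_nP_n$, we define sets $a^0_x(f)$ and $a^1_x(f)$ by recursion on the level of $x$. Let $a^0_{(0,n)}(f)=f(n)$, and let $a^1_{(0,n)}(f)$ be the other element of $P_n$. If $x$ has positive level, let
\[
a^i_x(f)=\bigl\{\tup{a^{h(y)}_y(f)\mid y\in\Lambda_x\setminus\{x\}}\bigm| h\colon\Lambda_x\to2\text{ is continuous and }h(x)=i\bigr\}.
\]
By induction, $a^0_x(f)\neq a^1_x(f)$. Indeed, the displayed sequence determines the values of $h$ away from $x$, and these determine $h(x)$. Finally, let
\[
P_x(f)=\{a^0_x(f),a^1_x(f)\}\qquad\text{and}\qquad\Pi_\alpha(f)=\tup{P_x(f)\mid x\in\alpha\times\omega}.
\]
All of these definitions are absolute. For $g\colon\alpha\times\omega\to2$, with $\alpha>0$, let $f^g$ be the choice function which differs from $f$ at exactly those $n$ for which $g(0,n)=1$. Superscripts are added modulo $2$.

\begin{lemma}\label{lem:flip}
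Suppose that $g\colon(\alpha+1)\times\omega\to2$ is continuous.
\begin{enumerate}
\item For all $x\in(\alpha+1)\times\omega$ we have $a^i_x(f^g)=a^{i+g(x)}_x(f)$. In particular, $\Pi_{\alpha+1}(f^g)=\Pi_{\alpha+1}(f)$.
\item If $g$ takes both values infinitely often on $\{\alpha\}\times S_0$, then $\Pi_{\alpha+2}(f^g)\neq\Pi_{\alpha+2}(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on the level of $x$. On level $0$ it is the definition of $f^g$. On a higher level, the induction hypothesis shows that $a^i_x(f^g)$ consists of the sequences $\tup{a_y^{h(y)+g(y)}(f)\mid y\in\Lambda_x\setminus\{x\}}$, where $h$ is continuous and $h(x)=i$. As $g\res\Lambda_x$ is continuous, the functions $h+g\res\Lambda_x$ are exactly the continuous functions with value $i+g(x)$ at $x$.

For (2), let $x=(\alpha+1,0)$. By (1), the sequence $\tup{a_y^{g(y)}(f)\mid y\in\{\alpha\}\times S_0}$ belongs to $a^0_x(f^g)$. It belongs to neither $a^0_x(f)$ nor $a^1_x(f)$, so $P_x(f^g)\neq P_x(f)$.
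\end{proof}

\begin{theorem}\label{thm:pairs}
Suppose that $M\models\ZF$, that $\vec P$ is free in $M$, and that $f\in\prod_nP_n$ lies in an outer model of $M$. Then $M(\Pi_{\alpha+1}(f))\subsetneq M(\Pi_{\alpha+2}(f))$ for every $\alpha$. Consequently,
\[N=\bigcup\{M(\Pi_\alpha(f))\mid\alpha\in\Ord\}\]
is a model of $\ZF$ between $M$ and $M[f]$ which is not of the form $M(z)$ for any set $z$.
\end{theorem}
\begin{proof}
The sequence of models is increasing, and by Lemma~\ref{lem:generic}, $M[f]$ is a generic extension of $M$. So, by Lemma~\ref{lem:chain}, it is enough to show that $\Pi_{\alpha+2}(f)\notin M(\Pi_{\alpha+1}(f))$. Suppose otherwise.

Every element of $\tcl(\{\Pi_{\alpha+1}(f)\})$ is obtained by an absolute operation from $\Pi_{\alpha+1}(f)$, elements of $M$, and $\tup{a^0_y(f)\mid y\in\Lambda_x}$ for some $x\in(\alpha+1)\times\omega$. Therefore there are $m\in M$ and a finite union of lines $K\subseteq(\alpha+1)\times\omega$ such that
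\begin{equation}\label{eq:def}
\Pi_{\alpha+2}(f)=F\bigl(m,\tup{\Pi_{\alpha+1}(f),\tup{a^0_y(f)\mid y\in K}}\bigr).
\end{equation}
Some condition $f\res k\in T$ forces over $M$ that the generic choice function satisfies \eqref{eq:def}.

Pass to a generic extension of $M[f]$ in which $\alpha$ is countable. The set $K\cup(\{0\}\times k)$ is a finite union of lines, so it has only finitely many points on level $\alpha$. By Lemma~\ref{lem:extension} there is a continuous $g\colon(\alpha+1)\times\omega\to2$ which vanishes on this set and takes both values infinitely often on $\{\alpha\}\times S_0$.

By Lemma~\ref{lem:generic}, $f^g$ is $M$-generic. It extends $f\res k$, so \eqref{eq:def} holds for $f^g$ as well. By Lemma~\ref{lem:flip}(1), the right-hand side of \eqref{eq:def} is the same for $f$ and $f^g$. By Lemma~\ref{lem:flip}(2), the left-hand side is not, which is a contradiction.
\end{proof}

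\begin{remark}
A continuous function is determined by its values on level $0$. So, for large $\alpha$, the functions given by Lemma~\ref{lem:extension} cannot all be found without collapsing cardinals. The collapse is used only in the proof, and $N$ itself is defined in $M[f]$.
\end{remark}

\subsection{Random, Mathias and Prikry extensions}
\begin{theorem}\label{thm:examples}
Suppose that $V\models\ZFC$ and that $V[G]$ contains one of the following over $V$:
\begin{enumerate}
\item a generic for $\Add(\lambda,1)$, where $\lambda$ is an infinite regular cardinal;
\item a random real;
\item a Mathias real;
\item a Prikry sequence for a normal measure.
\end{enumerate}
Then there is a Bristol model between $V$ and $V[G]$. In particular, there is a proper class of intermediate models, and one of them satisfies $\lnot\KWP$.
\end{theorem}
\begin{proof}
We may assume that $V[G]$ is generated by the object in question. In each case we define pairs $P_n=\{a^0_n,a^1_n\}$ in $V[G]$ and show that $\vec P$ is free in $M=V(\vec P)$. Theorem~\ref{thm:pairs}, applied to $f(n)=a^0_n$, then gives a model which is not of the form $M(z)$, and so not of the form $V(z)$. For $\sigma\in2^\ell$ we write $t_\sigma=\tup{a_n^{\sigma(n)}\mid n<\ell}$.

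\emph{Cases (1) and (2).} Present the generic as a function $c\colon\omega\times\lambda\to2$ with rows $c_n\in2^\lambda$. In case (1) the conditions are the partial functions of size less than $\lambda$. In case (2), $\lambda=\omega$ and we use the product measure. Let $E$ be the group of all $e\in2^\lambda\cap V$ whose support has size less than $\lambda$. Let $a^0_n=c_n+E$, and let $a^1_n=(1-c_n)+E$.

Let $D\subseteq T$ be in $M$. Then $D=F(v,\tup{\vec P,c_0,\dots,c_{k-1}})$ for some $v\in V$ and $k<\omega$. Let $\dot D$ be the name given by this expression, and let $b_\sigma$ be the Boolean value of $\dot t_\sigma\in\dot D$.

For $d\colon\omega\times\lambda\to2$ in $V$, translation by $d$ induces an automorphism $\pi_d$ of the Boolean algebra. If $d$ vanishes on the first $k$ rows and has support of size less than $\lambda$, then the translation changes neither $D$ nor $t_\sigma$, so $\pi_d(b_\sigma)=b_\sigma$. It follows that $b_\sigma$ lies in the complete subalgebra generated by the first $k$ rows. In case (1) this is the usual homogeneity argument, and in case (2) it follows from Fubini's theorem and the zero-one law. Hence $\pi_d(b_\sigma)=b_\sigma$ for \emph{every} $d$ which vanishes on the first $k$ rows.

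Now suppose that $\sigma,\tau\in2^\ell$ agree below $k$. Let $d$ be $1$ on the rows where $\sigma$ and $\tau$ differ, and $0$ elsewhere. Translation by $d$ preserves $\vec P$ and $D$ and exchanges $t_\sigma$ with $t_\tau$, so $b_\tau=\pi_d(b_\sigma)=b_\sigma$. Thus $t_\sigma\in D$ if and only if $t_\tau\in D$.

\emph{Cases (3) and (4).} The generic is a set of ordinals $C$ of order type $\omega$, and its filter consists of the conditions $(s,A)$ with $s\subseteq C\subseteq s\cup A$. By theorems of Mathias \cite{Mathias:Happy,Mathias:Prikry}, every infinite subset of $C$ is also $V$-generic.

The set $J=\{(m,n,j)\in\omega\times\omega\times\mathbb Z\mid n\leq m,\ |j|\leq m\}$ has order type $\omega$ in the lexicographic order. Let $c\colon J\to C$ be the increasing enumeration. For $n<\omega$ and $j\in\mathbb Z$, let $r_{n,j}$ be the set of all functions $r\colon\omega\to\sup C$ such that $r(m)=c(m,n,j)$ for all large enough $m$. These sets are pairwise distinct. Let
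\[a^i_n=\{r_{n,j}\mid j\equiv i\pmod 2\}.\]

Let $D\subseteq T$ be in $M$. Then $D=F(v,\tup{\vec P,c_{<k}})$ for some $v\in V$ and $k<\omega$, where $c_{<k}$ is the restriction of $c$ to the triples $(m,n,j)$ with $n<k$. Suppose that $\sigma,\tau\in2^\ell$ agree below $k$, while $t_\sigma\in D$ and $t_\tau\notin D$. Let $(s,A)$ be a condition in the generic filter which forces this about the name given by the expression for $D$. Choose $m_0$ such that $s\subseteq\{c(m,n,j)\mid m<m_0\}$.

Let $J^+=J\cup\{(m,n,m+1)\mid m\geq m_0,\ n\leq m\}$, and let $c^+\colon J^+\to C$ be the increasing enumeration. Let $c^0=c^+\res J$, and define $c^1$ on $J$ by
\[
c^1(m,n,j)=\begin{cases}c^+(m,n,j+1)&\text{if }m\geq m_0,\ n<\ell\text{ and }\sigma(n)\neq\tau(n),\\ c^+(m,n,j)&\text{otherwise.}\end{cases}
\]
Both $c^0$ and $c^1$ are increasing enumerations of subsets of $C$ which contain $s$. So both are generic, and both filters contain $(s,A)$.

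If $\sigma(n)\neq\tau(n)$, then $r_{n,j}$ as computed from $c^1$ is $r_{n,j+1}$ as computed from $c^0$, so $a^0_n$ and $a^1_n$ are exchanged. For all other $n$ nothing changes. Hence $c^0$ and $c^1$ give the same $\vec P$, the same $c_{<k}$, and the same $D$, while $t_\sigma$ computed from $c^1$ is $t_\tau$ computed from $c^0$. According to $(s,A)$, this sequence is both in $D$ and not in $D$, a contradiction.
\end{proof}

The argument for $\Add(\omega,1)$ does not use the Axiom of Choice in $V$, so it also gives a short proof of the main theorem of \cite{HayutShani}.

\section{The intermediate models of a diagonal Prikry extension}
Throughout this section $V\models\ZFC$, $\kappa_0<\kappa_1<\dots$ are measurable cardinals, and $U_n$ is a normal measure on $\kappa_n$. A condition in the \emph{diagonal Prikry forcing} $\PP$ is a sequence $p$ of sets $p(n)\subseteq\kappa_n$ such that, for some $\ell(p)<\omega$, $p(n)$ is a singleton for $n<\ell(p)$ and $p(n)\in U_n$ for $n\geq\ell(p)$. The first $\ell(p)$ coordinates form the \emph{stem} of $p$. The order is coordinatewise inclusion, and $q\leq^*p$ means that $q\leq p$ and $\ell(q)=\ell(p)$.

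The generic object is a sequence $C\in\prod_n\kappa_n$. Its filter $G$ consists of the conditions $p$ that $C$ \emph{passes through}, meaning that $C(n)\in p(n)$ for all $n$. We write $\dot x^C$ for $\dot x^G$. We use the following standard facts, see \cite[\S1.3]{Gitik}.
\begin{enumerate}
\item For every $p$, every sentence is decided by some $q\leq^*p$.
\item Fewer than $\kappa_\ell$ conditions with a common stem of length $\ell$ have a common $\leq^*$-extension.
\item No new subsets are added to sets of size less than $\kappa_0$.
\item A finite modification of a generic sequence is generic.
\end{enumerate}

In this section an \emph{ideal} is an ideal on $\omega$ which contains the finite sets, and we allow $\power(\omega)$ itself. For an ideal $I\in V$, let
\[A_I=\Bigl\{t\Bigm|\text{for some }S\in I,\ t\in\prod_{n\in S}\kappa_n\text{ and }t=^*C\res S\Bigr\}.\]

\begin{theorem}\label{thm:classification}
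The map $I\mapsto V(A_I)$ is an isomorphism between the ideals and the models of $\ZF$ between $V$ and $V[C]$, both ordered by inclusion.
\end{theorem}

\subsection{Canonisation}
For $\ell\geq\ell(p)$, let $[p]_\ell=\prod_{n<\ell}p(n)$. This set has size less than $\kappa_\ell$. For $s\in[p]_\ell$, let $p_s$ be the condition with stem $s$ which agrees with $p$ from $\ell$ on. If $u$ is a finite function, $u*t$ is the result of overwriting $t$ by $u$.

\begin{lemma}\label{lem:decide}
Suppose that for each $\ell\geq\ell(p)$ and $s\in[p]_\ell$ we are given a set $\Sigma_s$ of fewer than $\kappa_\ell$ sentences. Then there is $q\leq^*p$ such that $q_s$ decides every sentence in $\Sigma_s$, for all $\ell\geq\ell(p)$ and $s\in[q]_\ell$.
\end{lemma}
\begin{proof}
For each $s$, choose $r^s\leq^*p_s$ deciding every sentence in $\Sigma_s$. For $n\geq\ell(p)$ let $q(n)=\bigcap\{r^s(n)\mid\ell(p)\leq|s|\leq n\}$, which is an intersection of fewer than $\kappa_n$ members of $U_n$.
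\end{proof}

\begin{lemma}\label{lem:canon}
Suppose that $E_\ell$ is an equivalence relation on $[p]_\ell$, for each $\ell\geq\ell(p)$. Then there are $q\leq^*p$ and sets $T_\ell\subseteq\ell\setminus\ell(p)$ such that, for all $s,t\in[q]_\ell$,
\[s\mathrel{E_\ell}t\iff s\res T_\ell=t\res T_\ell.\]
\end{lemma}
\begin{proof}
By countable completeness it is enough to treat a single $\ell$. We use induction, and the case $\ell=\ell(p)$ is trivial. Let $E$ be an equivalence relation on $[p]_{\ell+1}$. By Rowbottom's theorem \cite[Theorem~10.22]{Jech} and $\kappa_\ell$-completeness, we can shrink $p(\ell)$ so that, for all $s,t\in[p]_\ell$, the truth of $s^\frown\nu\mathrel Et^\frown\mu$ depends only on whether $\nu<\mu$, $\nu=\mu$, or $\nu>\mu$.

Write $s\approx t$ if $s^\frown\nu\mathrel Et^\frown\nu$ for $\nu\in p(\ell)$. Call $s$ \emph{flat} if all the sequences $s^\frown\nu$ are equivalent. By the induction hypothesis we can shrink $p$ so that $\approx$ is equality on some set of coordinates $T'$. We apply the induction hypothesis again, to the partition into flat and non-flat sequences. As it has at most two classes, the resulting set of coordinates is empty. So we may assume that either every $s$ is flat, or none is.

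In the first case, $T'$ works for $E$. In the second case, $s^\frown\nu\mathrel Et^\frown\mu$ is impossible for $\nu<\mu$, since then $t^\frown\mu\mathrel Es^\frown\nu\mathrel Et^\frown\mu'$ for every $\mu'>\mu$, and $t$ would be flat. So $T'\cup\{\ell\}$ works.
\end{proof}

The next lemma is the diagonal version of the theorem of \cite{GKK}, in the uniform form that we need.

\begin{lemma}\label{lem:subsets}
Let $\dot Z$ be a name for a subset of $B\in V$, and let $p\in\PP$. There are $q\leq^*p$, $T\subseteq\omega$ and $w\in V$ such that $q$ forces
\[\dot C\res T\in V(\dot Z)\qquad\text{and}\qquad\dot Z=\Phi(\check w,\dot C\res T),\]
where $\Phi$ is a fixed absolute operation.
\end{lemma}
\begin{proof}
For $s\in[p]_\ell$, let $Z_s$ be the set of all $v\in B$ such that some condition with stem $s$ forces $\check v\in\dot Z$. Choose $B_\ell\subseteq B$ of size less than $\kappa_\ell$ such that, for $s,t\in[p]_\ell$, if $Z_s\neq Z_t$, then $Z_s\cap B_\ell\neq Z_t\cap B_\ell$. Conditions with the same stem are compatible, so Lemmas~\ref{lem:decide} and~\ref{lem:canon} give $q\leq^*p$ and sets $T_\ell$ such that, for $s,t\in[q]_\ell$,
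\[q_s\forces\dot Z\cap\check B_\ell=\check Z_s\cap\check B_\ell,\qquad\text{and}\qquad Z_s=Z_t\iff s\res T_\ell=t\res T_\ell.\]
Let $T=\bigcup_\ell T_\ell$. Suppose that $C$ is generic and passes through $q$, and let $Z=\dot Z^C$.

There is $s\in[q]_\ell$ with $Z_s\cap B_\ell=Z\cap B_\ell$, namely $C\res\ell$, and every such $s$ agrees with $C$ on $T_\ell$. So $C\res T\in V(Z)$.

Conversely, $Z_{C\res\ell}=Z_s$ for any $s\in[q]_\ell$ which agrees with $C$ on $T_\ell$. For each $v\in B$, some condition in $G$ decides whether $\check v\in\dot Z$, so $v\in Z$ if and only if $v\in Z_{C\res\ell}$ for all large enough $\ell$. This computes $Z$ from $C\res T$ and a set $w\in V$ which codes $q$, the sets $T_\ell$ and the sets $Z_s$.
\end{proof}

For names of arbitrary sets, we can still canonise the effect of finite changes.

\begin{lemma}\label{lem:finite}
Let $\dot Y$ be any name, and let $p\in\PP$. There are $q\leq^*p$ and $R\subseteq\omega\setminus\ell(p)$ such that, whenever $C=^*C'$ are generic sequences which pass through $q$,
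\[\dot Y^C=\dot Y^{C'}\iff C\res R=C'\res R.\]
\end{lemma}
\begin{proof}
For $t\in[p]_\ell$, let $\varphi_t$ be the sentence saying that $\dot Y$ has the same value under the generic sequence and under its modification by $t$. By Lemma~\ref{lem:decide} there is $r\leq^*p$ such that $r_s$ decides $\varphi_t$ for all $\ell$ and all $s,t\in[r]_\ell$. Write $s\mathrel{E_\ell}t$ if $r_s\forces\varphi_t$. Then, for every generic $C$ which passes through $r$,
\[s\mathrel{E_\ell}t\iff\dot Y^{s*C}=\dot Y^{t*C}.\]
So $E_\ell$ is an equivalence relation on $[r]_\ell$. Also, for every $\nu\in r(\ell)$, we have $s\mathrel{E_\ell}t$ if and only if $s^\frown\nu\mathrel{E_{\ell+1}}t^\frown\nu$. Let $q\leq^*r$ and the sets $T_\ell$ be given by Lemma~\ref{lem:canon}. The last observation implies that $T_\ell=T_{\ell+1}\cap\ell$, so $R=\bigcup_\ell T_\ell$ is as required.
\end{proof}

\begin{lemma}\label{lem:unique}
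Let $S\subseteq\omega$, and let $t\in\prod_{n\in S}\kappa_n$ be in $V[C]$. Then $t=^*C\res S$ if and only if, for every $\tup{B_n\mid n<\omega}\in V$ with $B_n\in U_n$, we have $t(n)\in B_n$ for all but finitely many $n\in S$.
\end{lemma}
\begin{proof}
The forward implication is a density argument. For the converse, apply Lemma~\ref{lem:decide} to the sentences $\dot t(\check n)=\check\nu$, for $\nu<\kappa_n$, at the stems of length $n+1$. By genericity there are $q\in G$ and a sequence of functions $\phi_n\colon[q]_{n+1}\to\kappa_n$ in $V$ such that $t(n)=\phi_n(C\res(n+1))$ for all $n\in S\setminus\ell(q)$.

For any $\phi\colon q(n)\to\kappa_n$ there is $B\subseteq q(n)$ in $U_n$ such that $\nu,\phi(\nu)\in B$ implies $\phi(\nu)=\nu$. Indeed, by normality there is a set in $U_n$ on which $\phi$ is the identity, or is constant, or is above the identity. In the second case we remove the constant, and in the third we intersect with the closure points of $\phi$.

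Working in $V$, choose $B_n\in U_n$ which has this property for all the functions $\nu\mapsto\phi_n(s^\frown\nu)$, where $s\in[q]_n$. For all but finitely many $n\in S$, both $C(n)$ and $t(n)$ lie in $B_n$, and then $t(n)=C(n)$.
\end{proof}

\subsection{Proof of the classification}
Note that every element of $V(A_I)$ is of the form $F(v,\tup{A_I,C\res S})$, with $v\in V$ and $S\in I$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $I\subseteq J$, then $A_I\in V(A_J)$. To see that the map is an order embedding, it is therefore enough to show that $C\res T\in V(A_I)$ implies $T\in I$. Let $q\in G$ force that $C\res T=F(v,\tup{A_I,C\res S})$, where $S\in I$. If there were $n\in T\setminus S$ with $n\geq\ell(q)$, then replacing $C(n)$ by another element of $q(n)$ would change the left-hand side and not the right-hand side. So $T\setminus S$ is finite, and $T\in I$.

Now let $N$ be any intermediate model, and let $I=\{S\subseteq\omega\mid C\res S\in N\}$. This is an ideal. It belongs to $V[C]$, as it depends only on a level of $N$, and so it belongs to $V$, as $2^{\aleph_0}<\kappa_0$. Lemma~\ref{lem:unique} gives a definition of $A_I$ in $N$, so $V(A_I)\subseteq N$. By $\in$-induction, it remains to show that if $X\in N$ and $X\subseteq V(A_I)$, then $X\in V(A_I)$.

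Fix $\delta$ such that every element of $X$ is $F(v,\tup{A_I,t})$ for some $v\in V_\delta$ and $t\in A_I$. For $S\in I$ let
\begin{align*}
Y_S&=\{\tup{t,v}\in A_I\times V_\delta\mid\dom t=S\text{ and }F(v,\tup{A_I,t})\in X\},\\
Z_S&=\{\tup{u,v}\mid\tup{u*(C\res S),v}\in Y_S\},
\end{align*}
where $u$ ranges over the finite partial functions on $S$ with $u(n)<\kappa_n$. The sequence $\tup{Y_S\mid S\in I}$ belongs to $N$, and it is enough to show that it belongs to $V(A_I)$. Each $Z_S$ is a subset of $V$ which belongs to $N$, and
\begin{equation}\label{eq:YZ}
Y_S=\{\tup{u*(C\res S),v}\mid\tup{u,v}\in Z_S\}.
\end{equation}
Fix a name for $X$, and let $\dot Y_S$ and $\dot Z_S$ be the names given by the above definitions. Then \eqref{eq:YZ} holds for their values under every generic sequence.

Since $|I|<\kappa_0$, every condition has a $\leq^*$-extension which satisfies Lemma~\ref{lem:subsets} for all the names $\dot Z_S$ and Lemma~\ref{lem:finite} for all the names $\dot Y_S$. So there is such a condition $q\in G$, with a sequence of witnesses $\tup{T_S,w_S,R_S\mid S\in I}$ in $V$. Since $C\res T_S\in V(Z_S)\subseteq N$, the set $S^+=S\cup T_S$ belongs to $I$.

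By Lemma~\ref{lem:subsets} and \eqref{eq:YZ}, there is an operation $\Psi_S$, absolute and defined uniformly in $S$ from parameters in $V$, such that
\[\dot Y_S^{C'}=\Psi_S(C'\res S^+)\]
for every generic $C'$ which passes through $q$. It follows that $R_S\subseteq S^+$. Otherwise we could change $C$ at one point of $R_S\setminus S^+$, staying within $q$, without changing the value of $\dot Y_S$.

Let $K_S$ be the set of all $t\in A_I$ with domain $S^+$ such that $t(n)\in q(n)$ for all $n\in S^+$. The sequence $\tup{K_S\mid S\in I}$ belongs to $V(A_I)$, and $C\res S^+\in K_S$. Every $t\in K_S$ is $C'\res S^+$ for some $C'=^*C$ which passes through $q$. So, by the choice of $R_S$, for all $t\in K_S$ we have
\begin{equation}\label{eq:key}
\Psi_S(t)=Y_S\iff t\res R_S=C\res R_S.
\end{equation}

We use \eqref{eq:key} once in each direction. From left to right, it shows that $N$ can compute $C\res R_S$ from $Y_S$, uniformly in $S$. Hence $C\res R\in N$, where $R=\bigcup_{S\in I}R_S$. By the definition of $I$, this means that $R\in I$, and so $C\res R\in V(A_I)$.

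From right to left, it shows that $Y_S=\Psi_S(t)$ for any $t\in K_S$ which agrees with $C\res R$ on $R_S$. This defines $\tup{Y_S\mid S\in I}$ in $V(A_I)$, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor:tame}
There are exactly $2^{2^{\aleph_0}}$ models between $V$ and $V[C]$, and none of them is a Bristol model. Each of them satisfies $\KWP^*_1$, and any two of them with the same sets of ordinals are equal. Moreover, $V(A_I)\models\AC$ if and only if $I$ is generated by the finite sets and one further set.
\end{corollary}
\begin{proof}
There are $2^{2^{\aleph_0}}$ ideals. The set $A_I$ is coded by a set of sets of ordinals, so Theorem~\ref{thm:KS} gives $\KWP_1^*$. The sets of ordinals in $V(A_I)$ determine $I$, since $S\in I$ if and only if $C\res S\in V(A_I)$.

If $I$ is generated by the finite sets and $T$, then $V(A_I)=V[C\res T]$ satisfies $\AC$. Conversely, if $V(A_I)\models\AC$, then $A_I$ is coded by a set of ordinals $Z\in V(A_I)$. By Lemma~\ref{lem:subsets}, $V(A_I)=V(Z)=V(C\res T)$ for some $T$, so $I$ is generated by the finite sets and $T$.
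\end{proof}

\begin{corollary}
If $I$ is a maximal proper ideal, then $V(A_I)\models\lnot\AC$, and no model of $\ZF$ lies strictly between $V(A_I)$ and its extension $V[C]\models\ZFC$.\qed
\end{corollary}

By Grigorieff \cite[Theorem~B]{Grigorieff}, $V[C]$ is a set-generic extension of $V(A_I)$. So the Axiom of Choice can be forced by a minimal generic extension.

\section{A dichotomy for arbitrary forcings}
In this section $V\models\ZFC$, $\kappa$ is measurable, $\PP\in V_\kappa$ is any forcing, and $G\subseteq\PP$ is $V$-generic. We will stretch a chain of intermediate models of length $\kappa$ by iterating a measure. This produces a chain over the iterates of $V$, and we need to bring it back to $V$.

Say that $u\in V[G]$ is a \emph{possible value} of a name $\dot u\in V$ below $p\in\PP$ if, in some generic extension of $V[G]$, there is a $V$-generic filter $G'$ such that $p\in G'$ and $\dot u^{G'}=u$. Let $\mathcal D$ be the set of dense subsets of $\PP$ in $V$.

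\begin{lemma}\label{lem:possible}
Let $N\subseteq V[G]$ be a model, let $y\in N$ be a transitive set containing $\PP$, $\mathcal D$, $\dot u$ and $u$, and let $H\subseteq\Col(\omega,y)$ be $V[G]$-generic. Then $u$ is a possible value of $\dot u$ below $p$ if and only if there is a witness $G'$ in $N[H]$. In particular, this relation is definable in $N$.
\end{lemma}
\begin{proof}
The existence of $G'$ is a $\Sigma_1$ statement about parameters which are hereditarily countable in $N[H]$. By L\'evy--Shoenfield absoluteness, it is absolute between $N[H]$ and its outer models. By the homogeneity of $\Col(\omega,y)$, its truth in $N[H]$ does not depend on $H$. So we may take $H$ generic over any given generic extension of $V[G]$, and the claim follows.
\end{proof}

The next lemma plays the role of the bounding argument in \cite{KS}.

\begin{lemma}\label{lem:bounded}
Suppose that $V\subseteq N\subseteq V[G]$, $x\in N_\kappa$, and $N_\kappa\subseteq V(x)$. Then $N=V(x)$.
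\end{lemma}
\begin{proof}
We may assume that $x$ is transitive. Fix a name $\dot x\in V_\kappa$ for $x$, and let $\Sigma$ be the set of canonical names for finite sequences of names appearing in $\dot x$. By $\in$-induction, it is enough to show that if $z\in N$ and $z\subseteq V(x)$, then $z\in V(x)$.

Fix a name $\dot z$ for $z$. Let $D$ be the set of all $\tup{p,\sigma,\vec b}\in\PP\times\Sigma\times x^{<\omega}$ such that $\tup{x,z,\vec b}$ is a possible value, below $p$, of the name for $\tup{\dot x,\dot z,\sigma}$. By Lemma~\ref{lem:possible}, $D\in N$. Its rank is less than $\kappa$, so $D\in V(x)$.

Fix $\delta$ such that every element of $z$ is $F(v,\tup{x,\vec b})$ for some $v\in V_\delta$ and $\vec b\in x^{<\omega}$. Then
\[z=\{F(v,\tup{x,\vec b})\mid v\in V_\delta\text{ and, for some }\tup{p,\sigma,\vec b}\in D,\ p\forces F(\check v,\tup{\dot x,\sigma})\in\dot z\}.\]
Here the inclusion from left to right is witnessed by $G$, and the other inclusion by the filters $G'$ in the definition of $D$. So $z\in V(x)$.
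\end{proof}

\begin{lemma}\label{lem:ground}
Let $V'\subseteq V$ be a model of $\ZFC$ with $V'_\kappa=V_\kappa$, and let $x,z\in V'[G]$. If $z\in V(x)$, then $z\in V'(x)$.
\end{lemma}
\begin{proof}
Write $z=F(v,u)$, where $v\in V$ and $u=\tup{x,\vec b}\in V'(x)$. Choose names $\dot z,\dot u\in V'$ for $z$ and $u$, and a condition $p\in G$ which forces over $V$ that $\dot z=F(\check v,\dot u)$. Then $u$ is a possible value of $\dot u$ below $p$.

Let $y\in V'(x)$ be as in Lemma~\ref{lem:possible}. For every $V[G]$-generic $H\subseteq\Col(\omega,y)$ there is a $V$-generic $G'\in V'(x)[H]$ with $p\in G'$ and $\dot u^{G'}=u$. Hence $z=F(v,u)=\dot z^{G'}\in V'(x)[H]$. The intersection of two mutually generic extensions of $V'(x)$ is $V'(x)$, so $z\in V'(x)$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Suppose that $V\models\ZFC$, $\kappa$ is measurable, $\PP\in V_\kappa$, and $G\subseteq\PP$ is $V$-generic. Then exactly one of the following holds.
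\begin{enumerate}
\item Every model between $V$ and $V[G]$ is $V(x)$ for some $x$ of rank less than $\kappa$.
\item There is a Bristol model between $V$ and $V[G]$, definable in $V[G]$ using $V$ as a predicate.
\end{enumerate}
\end{theorem}
\begin{proof}
The two alternatives are incompatible. Suppose that $N$ is a counterexample to (1). By Lemma~\ref{lem:bounded}, $N_\kappa\nsubseteq V(N_\xi)$ for every $\xi<\kappa$. Since $\kappa$ is regular in $V[G]$, there is a sequence $\vec x=\tup{x_\alpha\mid\alpha<\kappa}\in V[G]$ of levels of $N$, each of rank less than $\kappa$, such that $V(x_\alpha)\subsetneq V(x_\beta)$ whenever $\alpha<\beta$.

Let $j_{\xi\eta}\colon V^\xi\to V^\eta$, for ordinals $\xi\leq\eta$, be the iteration of $V=V^0$ by a normal measure on $\kappa$, and let $\kappa^\xi=j_{0\xi}(\kappa)$. As $\PP\in V_\kappa$, each $j_{\xi\eta}$ lifts to an embedding $V^\xi[G]\to V^\eta[G]$, which is elementary also with the ground models as predicates.

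The sequence $j_{0\xi}(\vec x)$ has length $\kappa^\xi$, and its entries have rank less than $\kappa^\xi$. For $\eta>\xi$ the critical point of $j_{\xi\eta}$ is $\kappa^\xi$, so $j_{0\eta}(\vec x)$ end-extends $j_{0\xi}(\vec x)$. The union of these sequences is a sequence $\tup{x_\alpha\mid\alpha\in\Ord}$, definable in $V[G]$ using $V$ as a predicate.

Let $\alpha<\beta$, and choose $\xi$ with $\beta<\kappa^\xi$. By elementarity, $x_\alpha\in V^\xi(x_\beta)$ and $x_\beta\notin V^\xi(x_\alpha)$. The first statement gives $x_\alpha\in V(x_\beta)$. By Lemma~\ref{lem:ground}, applied to $V'=V^\xi$, the second gives $x_\beta\notin V(x_\alpha)$. So $V(x_\alpha)\subsetneq V(x_\beta)$, and (2) follows from Lemma~\ref{lem:chain}.
\end{proof}

In case (1) there are at most $\kappa$ intermediate models, and by Theorem~\ref{thm:KS} each satisfies $\KWP_\alpha$ for some $\alpha<\kappa$. In case (2) the proof gives a proper class of them, and the Bristol model satisfies $\lnot\KWP$. So we have the following.

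\begin{corollary}\label{cor:equiv}
Under the assumptions of Theorem~\ref{thm:dichotomy}, the following are equivalent.
\begin{enumerate}
\item There is a Bristol model between $V$ and $V[G]$.
\item There is a proper class of intermediate models.
\item There are more than $\kappa$ intermediate models.
\item $\KWP_\kappa$ fails in some intermediate model.\qed
\end{enumerate}
\end{corollary}

Two questions remain about the role of the measurable cardinals.

\begin{question}
Does $\ZFC$ prove that a generic extension with a proper class of intermediate models has a Bristol model?
\end{question}

\begin{question}
Does $\ZFC$ prove that some generic extension has an intermediate model of $\lnot\AC$, but no Bristol model?
\end{question}

\end{document}
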